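\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bC}{\mathfrak C}
\newcommand{\bD}{\mathfrak D}
\newcommand{\bE}{\mathfrak E}
\newcommand{\bF}{\mathfrak F}
\newcommand{\bL}{\mathfrak L}
\newcommand{\bP}{\mathfrak P}
\newcommand{\bQ}{\mathfrak Q}
\newcommand{\bT}{\mathfrak T}
\newcommand{\bX}{\mathfrak X}
\newcommand{\bY}{\mathfrak Y}
\newcommand{\bZ}{\mathfrak Z}
\newcommand{\Projs}{\mathscr P}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

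\title{A short proof of the algebraic dichotomy for Monotone Monadic SNP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Madelaine, and Mottet classified the constraint satisfaction problems of $\omega$-categorical structures that can be expressed in the logic MMSNP. Such a problem is NP-complete if the polymorphism clone of the template has a uniformly continuous minor-preserving map to the projections, and it is in P otherwise. We give a short proof of this theorem that needs no Ramsey theory, canonical functions, model-complete cores, or normal forms. In the hard case we write down the minor-preserving map explicitly: it evaluates a polymorphism on a fixed finite gadget and takes most frequent values. The gadget comes from a single application of the classical random construction of structures of large girth.
\end{abstract}

\maketitle

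\tableofcontents

\section{Introduction}

A sentence of Monotone Monadic SNP (MMSNP) asks whether the elements of a finite structure can be coloured so that none of finitely many coloured patterns maps homomorphically to the result. For instance, one can ask whether the vertices of a graph can be split into two triangle-free parts. Every constraint satisfaction problem (CSP) with a finite template has this form, but the example just given has no finite template.

Feder and Vardi~\cite{FV} defined the logic and proved that its problems are equivalent to finite-domain CSPs under randomised polynomial-time reductions. The randomness serves to remove the short cycles from an instance, and Kun~\cite{Kun} replaced it by an explicit construction of expanders. Together with the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, this shows that each problem in MMSNP is in P or NP-complete.

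\subsection*{MMSNP and the Tractability Conjecture}

The CSPs in MMSNP have $\omega$-categorical templates~\cite{BD,CSS}, and these can be chosen within the scope of the tractability conjecture of Bodirsky and Pinsker~\cite{BPP}. In the formulation of~\cite{BKOPP,BOP}, the conjecture predicts that a uniformly continuous minor-preserving map from the polymorphisms to the projections is the only source of hardness. Such a map amounts to a reduction from a hard Boolean problem by a fixed gadget, that is, to a \emph{pp-construction}. The reductions of Feder and Vardi and of Kun are not of this kind, since they choose the new constraints depending on the whole instance.

Bodirsky, Madelaine, and Mottet~\cite{BMM} proved the conjecture for MMSNP by a different route. They bring the sentence into a strong normal form, construct a model-complete core for it, and reduce to precoloured sentences. They then use a Ramsey theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN} to obtain canonical polymorphisms, and they extend a minor-preserving map from these to all polymorphisms. The last step was later developed into the theory of smooth approximations~\cite{MP}, which has also been applied to MMSNP~\cite{MNPW} and which still relies on canonical functions. We know of no earlier proof that avoids this machinery.

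\subsection*{Results}

We give an elementary proof of the main theorem of~\cite{BMM}.

\begin{theorem}[Bodirsky, Madelaine, and Mottet]\label{thm:main}
Let $\bB$ be an $\omega$-categorical structure whose CSP is described by an MMSNP sentence. Then precisely one of the following cases applies.
\begin{itemize}
\item $\Pol(\bB)$ has a uniformly continuous minor-preserving map to the clone $\Projs$ of projections on $\{0,1\}$, and $\Csp(\bB)$ is NP-complete.
\item $\Pol(\bB)$ has no such map, and $\Csp(\bB)$ is in P.
\end{itemize}
\end{theorem}

The proof uses two general results that are also used in~\cite{BMM}: the finite-domain dichotomy theorem in its algebraic form (Theorem~\ref{thm:finite}), and the fact that a map as in the first case implies NP-hardness (Theorem~\ref{thm:bop}). It uses no previous result about MMSNP. Countable categoricity is needed only to apply Theorem~\ref{thm:bop}, and what we actually prove is the following.

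\begin{theorem}\label{thm:general}
Let $\bB$ be an arbitrary structure whose CSP is described by an MMSNP sentence. Then $\Csp(\bB)$ is in P, or else $\Csp(\bB)$ is NP-complete and $\Pol(\bB)$ has a uniformly continuous minor-preserving map to $\Projs$.
\end{theorem}

The complexity dichotomy for all of MMSNP follows (Corollary~\ref{cor:mmsnp}).

\subsection*{Overview}

Section~\ref{sect:csp} recalls the background on CSPs. In Section~\ref{sect:mmsnp} we associate with $\bB$ a finite core $\bD$. The problem $\Csp(\bB)$ reduces to $\Csp(\bD)$, and solutions in $\bD$ to instances of large girth can be turned into solutions in $\bB$. If $\bD$ is hard, we encode 1-in-3-SAT as follows (Sections~\ref{sect:gadgets} and~\ref{sect:alg}).
\begin{enumerate}
\item Each variable becomes a copy of $\bD^2$ and each clause becomes a copy of $\bD^3$. Variables are joined to their clauses by long chains, which transmit truth values.
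\item We apply this encoding to the instance with one variable $x$ and one clause $(x,x,x)$, and choose a random lift of the result that has large girth. This one lift serves as the pattern for lifting all other instances.
\item The lifted instances do have short cycles, because all clauses use the same gadget. But a small piece cannot reach both ends of a chain. It therefore folds into the lift from step~(2) without identifying elements of different colours, and this makes its cycles harmless.
\end{enumerate}

Several of the ingredients are known. The structure $\bD$ is a variant of the finite template of Feder and Vardi~\cite{FV}, with types taking the place of their biconnected normal form. The random lift and its decoding by frequent values come from the proof of the sparse incomparability lemma~\cite{Erdos,NR,FV}; see also~\cite{Kun}. Encoding variables and clauses by powers of the template is standard~\cite{BBKO}. The chains resemble the signal senders of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}. They can also be seen as homotopies between polymorphisms, and homotopy was used to prove hardness of finite-domain CSPs by Meyer and Opr\v{s}al~\cite{MO}.

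The closest work in method is that of Barsukov, Feller, Hadek, and Perinti~\cite{BFHP} on edge colourings with forbidden cliques. They also keep the terminals of a gadget far apart, and they derive hardness from a minor-preserving map that is constant along a kind of homotopy; Lemma~\ref{lem:index} below plays the corresponding role here. Their gadgets are built with Ramsey theory. What we add is the combination of steps~(2) and~(3), which turns the classical argument with large girth into a pp-construction.

\section{Constraint Satisfaction Problems}\label{sect:csp}

We write $[n]$ for $\{1,\dots,n\}$. Signatures are finite and relational, with positive arities. Structures $\bA,\bB,\dots$ have non-empty domains $A,B,\dots$, and substructures are induced. We write $\bA\to\bB$ if there is a homomorphism from $\bA$ to $\bB$, and $\Csp(\bB)$ for the class of finite $\bA$ with $\bA\to\bB$.

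A \emph{constraint} of $\bA$ is an expression $R(a_1,\dots,a_k)$ with $(a_1,\dots,a_k)\in R^{\bA}$. Two elements are \emph{adjacent} if they occur in a common constraint; paths, distances, and connectedness refer to this relation. The \emph{incidence graph} of $\bA$ is the bipartite multigraph on the elements and the constraints in which $R(a_1,\dots,a_k)$ has one edge to $a_i$ for each $i\in[k]$. We say that $\bA$ has \emph{girth greater than $m$} if every cycle of the incidence graph passes through more than $m$ elements. Two parallel edges count as a cycle through one element.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\bB$ is a homomorphism $\bB^n\to\bB$ for some $n\geq1$, and $\Pol(\bB)$ is the set of all of them. For an $n$-ary operation $f$ and $\lambda\colon[n]\to[k]$, the \emph{minor} $f^\lambda$ is the operation $(x_1,\dots,x_k)\mapsto f(x_{\lambda(1)},\dots,x_{\lambda(n)})$. A map $\xi\colon\Pol(\bB)\to\Projs$ is \emph{minor-preserving} if it preserves arities and $\xi(f^\lambda)=\xi(f)^\lambda$ for all $f$ and $\lambda$. It is \emph{uniformly continuous} if for each $n$ there is a finite $B'\subseteq B$ such that, for $n$-ary $f$, the value $\xi(f)$ depends only on the restriction of $f$ to $(B')^n$.

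A countable structure is \emph{$\omega$-categorical} if its first-order theory has only one countable model up to isomorphism. We need just one fact about such structures.

\begin{theorem}[Barto, Opr\v{s}al, and Pinsker~\cite{BOP}]\label{thm:bop}
If $\bB$ is $\omega$-categorical and there is a uniformly continuous minor-preserving map $\Pol(\bB)\to\Projs$, then $\Csp(\bB)$ is NP-hard.
\end{theorem}

A \emph{ternary structure} is a structure with a single ternary relation, whose members we call \emph{triples}. Let $\bT$ be the ternary structure on $\{0,1\}$ with the triples $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$. Then $\Csp(\bT)$ is 1-in-3-SAT, which is NP-complete~\cite{Schaefer}. The following is well known.

\begin{lemma}\label{lem:T}
Every polymorphism of $\bT$ is a projection.
\end{lemma}
\begin{proof}
View an $n$-ary polymorphism $f$ as a function on the subsets of $[n]$. Then $f(I)+f(J)+f(K)=1$ for every partition of $[n]$ into possibly empty sets $I,J,K$. The partition $([n],\emptyset,\emptyset)$ gives $f(\emptyset)=0$ and $f([n])=1$. Comparing $(I,J,K)$ with $(I\cup J,\emptyset,K)$ gives $f(I\cup J)=f(I)+f(J)$. So $f(\{i\})=1$ for exactly one $i$, and $f$ is the $i$-th projection.
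\end{proof}

\subsection{Finite templates}

A finite structure $\bD$ is a \emph{core} if all its endomorphisms are automorphisms. An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. A \emph{trivial subfactor} of $\bD$ is a pair of disjoint non-empty sets $S_0,S_1\subseteq D$ such that for every $n$-ary idempotent $f\in\Pol(\bD)$ there is an $i\in[n]$ with
\begin{equation}\label{eq:subfactor}
f(S_{j_1}\times\dots\times S_{j_n})\subseteq S_{j_i}\qquad\text{for all }j_1,\dots,j_n\in\{0,1\}.
\end{equation}
This $i$ is necessarily unique.

\begin{theorem}[Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk}]\label{thm:finite}
If a finite core $\bD$ has no trivial subfactor, then $\Csp(\bD)$ is in P.
\end{theorem}

The hypothesis is one of the standard equivalent ways to say that $\bD$ has a Taylor polymorphism, or a weak near-unanimity polymorphism; see~\cite[Proposition~4.14]{BJ} and~\cite{ZhukStrong}.

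Suppose now that $\bD$ is a finite core with a fixed trivial subfactor. For $f\in\Pol(\bD)$, the map $\hat f\colon x\mapsto f(x,\dots,x)$ is an automorphism, so $\hat f^{-1}\circ f$ is an idempotent polymorphism. Let $\iota(f)$ be the coordinate $i$ that~\eqref{eq:subfactor} assigns to $\hat f^{-1}\circ f$.

\begin{lemma}\label{lem:index}
Let $f$ and $g$ be $n$-ary polymorphisms of $\bD$.
\begin{enumerate}
\item For every $\lambda\colon[n]\to[k]$ we have $\iota(f^\lambda)=\lambda(\iota(f))$.
\item Suppose that every function $D^n\to D$ that agrees at each tuple with $f$ or with $g$ is a polymorphism. Then $\iota(f)=\iota(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from~\eqref{eq:subfactor}, since $f$ and $f^\lambda$ have the same diagonal $\hat f$.

In the second item we can pass from $f$ to $g$ through polymorphisms by changing one value at a time. So we may assume that $f$ and $g$ differ at only one tuple. Then the permutations $\hat f$ and $\hat g$ differ in at most one point, and hence they are equal. Suppose that $i:=\iota(f)\neq\iota(g)$, and pick $a\in S_0$ and $b\in S_1$. By~\eqref{eq:subfactor}, $f$ and $g$ differ at the tuple with $a$ in position $i$ and $b$ elsewhere. They also differ at the tuple with $b$ in position $i$ and $a$ elsewhere, a contradiction.
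\end{proof}

\section{MMSNP}\label{sect:mmsnp}

An \emph{MMSNP sentence} over a signature $\tau$ has the form
\[
\exists P_1,\dots,P_s\;\forall\bar x\;\bigwedge_i\neg(\alpha_i\wedge\beta_i).
\]
Here $P_1,\dots,P_s$ are new unary symbols, each $\alpha_i$ is a conjunction of atomic $\tau$-formulas other than equalities, and each $\beta_i$ is a conjunction of formulas $P_j(x)$ and $\neg P_j(x)$. The sentence \emph{describes} the class of its finite models, which is a problem in NP.

From here until Section~\ref{sect:conclusion} we fix a $\tau$-structure $\bB$ and an MMSNP sentence $\Phi$ that describes $\Csp(\bB)$. We also fix an integer $m\geq1$ that is at least the number of first-order variables of $\Phi$.

\subsection{Colourings}

A \emph{colour} is a subset of $\{P_1,\dots,P_s\}$. Interpreting $P_1,\dots,P_s$ in a $\tau$-structure is the same as giving each element a colour. A colouring is \emph{valid} if it satisfies the first-order part of $\Phi$. Every finite substructure of $\bB$ lies in $\Csp(\bB)$ and thus has a valid colouring. By compactness $\bB$ has a valid colouring, and we fix one. A \emph{coloured homomorphism} is a homomorphism that maps each element to an element of the same colour.

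\begin{lemma}\label{lem:local}
Let $\bA$ be a finite coloured $\tau$-structure. If every connected substructure of $\bA$ with at most $m$ elements has a coloured homomorphism to $\bB$, then $\bA\to\bB$.
\end{lemma}
\begin{proof}
It suffices to show that the colouring of $\bA$ is valid. Otherwise some $\alpha_i\wedge\beta_i$ is satisfied in a substructure with at most $m$ elements. The connected components of this substructure have coloured homomorphisms to $\bB$, and therefore so does the substructure itself. Then $\alpha_i\wedge\beta_i$ is satisfied in $\bB$, a contradiction.
\end{proof}

\subsection{A finite template}

\begin{definition}
The \emph{type} $\tp(u)$ of $u\in B$ is the set of all pairs $(\bP,y)$, up to isomorphism, such that $\bP$ is a coloured $\tau$-structure with at most $m$ elements, $y\in P$, and some coloured homomorphism $\bP\to\bB$ maps $y$ to $u$.
\end{definition}

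There are finitely many types. Elements of the same type have the same colour, as one sees by taking $\bP$ with one element and empty relations. So we may speak of the colour of a type.

Let $\rho$ be the signature with a $k$-ary symbol $R_{\bF}$ for every $k\in[m]$ and every $\tau$-structure $\bF$ with domain $[k]$. We translate between $\tau$ and $\rho$ as follows.
\begin{itemize}
\item For a $\tau$-structure $\bA$, let $\bA^\sharp$ be the $\rho$-structure on $A$ in which $R_{\bF}$ consists of the tuples $(h(1),\dots,h(k))$ for all homomorphisms $h\colon\bF\to\bA$.
\item For a $\rho$-structure $\bX$, let $\bX^\flat$ be the $\tau$-structure on $X$ to which each constraint $R_{\bF}(x_1,\dots,x_k)$ \emph{contributes} the images of the constraints of $\bF$ under $i\mapsto x_i$, and which has no other constraints.
\end{itemize}
By definition, the homomorphisms $\bX^\flat\to\bA$ are exactly the homomorphisms $\bX\to\bA^\sharp$. Moreover, every polymorphism of $\bB$ is a polymorphism of $\bB^\sharp$.

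Let $\bE$ be the finite $\rho$-structure on the set of types whose relations are the images of the relations of $\bB^\sharp$ under $\tp$. Among the substructures of $\bE$ that admit a homomorphism from $\bB^\sharp$, let $\bD$ be one of least size, and fix a homomorphism
\[
r\colon\bB^\sharp\to\bD .
\]
By minimality every endomorphism of $\bD$ is surjective, so the finite structure $\bD$ is a core. Since $\bD$ is a substructure of $\bE$, it has the following property.
\begin{equation}\label{eq:realise}
\text{If }(t_1,\dots,t_k)\in R_{\bF}^{\bD}\text{, then some }h\colon\bF\to\bB\text{ has }\tp(h(i))=t_i\text{ for all }i\in[k].
\end{equation}
Whenever $t$ is a map into $D$, \emph{colouring by $t$} means giving each $x$ the colour of the type $t(x)$.

\subsection{Structures of large girth}

\begin{lemma}\label{lem:forest}
Let $\bZ$ be a finite $\rho$-structure of girth greater than $m$, let $t\colon\bZ\to\bD$ be a homomorphism, and colour $\bZ^\flat$ by $t$. Then every substructure $\bQ$ of $\bZ^\flat$ with at most $m$ elements has a coloured homomorphism to $\bB$.
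\end{lemma}
\begin{proof}
Restrict the incidence graph of $\bZ$ to the elements of $Q$ and the constraints that meet $Q$. The result is a forest, because $|Q|\leq m$. Its components can be treated separately, so we assume that it is a tree, and we root it at an element.

For $y\in Q$, let $\bQ_y$ consist of $y$, the elements below $y$, and those constraints of $\bQ$ that are contributed by constraints of $\bZ$ below $y$. For a child $e$ of $y$, let $\bQ_e$ consist of $y$, the elements below $e$, and those constraints of $\bQ$ that are contributed by $e$ or by constraints below $e$. Thus $\bQ_y$ is obtained by gluing the structures $\bQ_e$ at $y$. We prove the following by induction from the leaves; at the root it gives the lemma.
\begin{quote}
For every $u\in B$ of type $t(y)$, some coloured homomorphism $\bQ_y\to\bB$ maps $y$ to $u$.
\end{quote}
If $y$ has no children, then $y\mapsto u$ will do. Otherwise, let $e=R_{\bF}(z_1,\dots,z_k)$ be a child of $y$. The $z_i$ are distinct by the assumption on the girth. By~\eqref{eq:realise} there is an $h\colon\bF\to\bB$ with $\tp(h(i))=t(z_i)$ for all $i$. Map each $z_i\in Q$ to $h(i)$, and if $z_i\neq y$, extend this to $\bQ_{z_i}$ by induction. We obtain a coloured homomorphism $\bQ_e\to\bB$ that maps $y$ to an element of type $t(y)$. Since $\bQ_e$ has at most $m$ elements and $u$ has the same type, there is also one that maps $y$ to $u$. The union of these homomorphisms over all children $e$ is as required.
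\end{proof}

The structures that we shall build have short cycles. The next lemma allows this, provided that they can be folded locally into a structure of large girth.

\begin{lemma}[Folding Lemma]\label{lem:fold}
Let $\bX$ and $\bZ$ be finite $\rho$-structures, where $\bZ$ has girth greater than $m$. Let $t\colon\bX\to\bD$ and $p\colon\bX\to\bZ$ be homomorphisms such that $p(x)=p(x')$ implies $t(x)=t(x')$ for all $x,x'$ at distance at most $m+1$. Then $\bX\to\bB^\sharp$.
\end{lemma}
\begin{proof}
Colour $\bX^\flat$ by $t$, and let $\bP$ be a connected substructure of $\bX^\flat$ with at most $m$ elements. By Lemma~\ref{lem:local} it suffices to find a coloured homomorphism $\bP\to\bB$.

Let $\bX_0$ consist of $P$ and all constraints of $\bX$ that meet $P$, together with their elements. Then $\bX_0$ contributes every constraint of $\bP$. Elements adjacent in $\bX^\flat$ are adjacent in $\bX$, so any two elements of $X_0$ have distance at most $(m-1)+2$ in $\bX$. Hence $t=t_0\circ p$ on $X_0$ for some $t_0\colon p(X_0)\to D$.

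Let $\bZ_0$ consist of the images under $p$ of the elements and constraints of $\bX_0$. Then $\bZ_0$ has girth greater than $m$, and $t_0\colon\bZ_0\to\bD$ is a homomorphism. Colour $\bZ_0^\flat$ by $t_0$. Now $p$ is a coloured homomorphism from $\bP$ to the substructure of $\bZ_0^\flat$ on $p(P)$, and this substructure has a coloured homomorphism to $\bB$ by Lemma~\ref{lem:forest}.
\end{proof}

\section{Gadgets}\label{sect:gadgets}

\subsection{Sparse lifts}

Let $\bY$ be a finite $\rho$-structure and $N\geq1$. Suppose that for each constraint $e$ of $\bY$, of arity $k$, we are given a set $\Lambda_e\subseteq[N]^k$. The \emph{lift} of a structure $\bX$ along a homomorphism $p\colon\bX\to\bY$ is the structure on $X\times[N]$ with the constraints
\[
R\big((x_1,n_1),\dots,(x_k,n_k)\big),
\]
where $e=R(x_1,\dots,x_k)$ is a constraint of $\bX$ and $(n_1,\dots,n_k)\in\Lambda_{p(e)}$. The projection from the lift to $\bX$ is a homomorphism. We include the usual probabilistic proof of the next lemma (compare~\cite{Erdos,NR,FV}).

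\begin{lemma}\label{lem:sparse}
For every finite $\rho$-structure $\bY$ and every $q\geq1$, one can choose $N$ and the sets $\Lambda_e$ such that
\begin{enumerate}
\item each $\Lambda_e$ meets every box $U_1\times\dots\times U_k\subseteq[N]^k$ with $|U_1|,\dots,|U_k|\geq N/q$;
\item the lift of $\bY$ along the identity has girth greater than $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
All arities in $\rho$ are at most $m$. Choose a positive integer $c$ with $(1-q^{-m}/2)^c\leq2^{-m-2}$. For each constraint $e$, of arity $k$, draw $cN$ tuples from $[N]^k$, uniformly and independently.

Fix $e$ and a box as in the first item, and let $H$ be the number of draws for $e$ that land in the box. Each does so with probability at least $q^{-m}$. By Markov's inequality,
\[
\Pr[H\leq N]\;\leq\;2^N\,\mathbb E\big[2^{-H}\big]\;\leq\;2^N(1-q^{-m}/2)^{cN}\;\leq\;2^{-(m+1)N}.
\]
There are at most $2^{mN}$ boxes for each $e$. So with probability tending to $1$ as $N\to\infty$, we have $H>N$ for all $e$ and all boxes.

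Next, regard each draw as a separate constraint of the lift. A cycle through $j$ elements is specified by a sequence of $j$ distinct draws and two distinct positions in each of them, which leaves $O(N^j)$ possibilities. For the cycle to be present, $2j$ independent uniform entries have to agree in $j$ prescribed pairs, and this has probability $N^{-j}$. Thus the expected number of cycles through at most $m$ elements is $O(1)$. With probability tending to $1$ there are at most $N$ of them.

For large $N$, fix an outcome with both properties. Discard one draw from each cycle through at most $m$ elements, and let $\Lambda_e$ be the set of remaining draws for $e$. At most $N$ draws were discarded, so both items hold.
\end{proof}

\subsection{Squares, cubes, and chains}

Put $\ell:=m+2$. The \emph{chain} $\bC$ is the $\rho$-structure on $D^2\times\{0,\dots,\ell\}$ in which $R((v_1,j_1),\dots,(v_k,j_k))$ holds if and only if $R(v_1,\dots,v_k)$ holds in $\bD^2$ and any two of $j_1,\dots,j_k$ differ by at most $1$. Define homomorphisms $\mu_1,\mu_2,\mu_3\colon\bD^2\to\bD^3$ by
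\[
\mu_1(a,b)=(a,b,b),\qquad\mu_2(a,b)=(b,a,b),\qquad\mu_3(a,b)=(b,b,a).
\]

\begin{definition}
For a finite ternary structure $\bX$, the $\rho$-structure $\Gamma(\bX)$ is glued together from the following pieces (see Figure~\ref{fig:gadget}):
\begin{itemize}
\item for each $x\in X$, a copy of $\bD^2$, the \emph{square} of $x$;
\item for each triple of $\bX$, a copy of $\bD^3$, the \emph{cube} of the triple;
\item for each triple $(x_1,x_2,x_3)$ and each $i\in[3]$, a copy of $\bC$, in which every $(v,0)$ is identified with $v$ in the square of $x_i$, and every $(v,\ell)$ is identified with $\mu_i(v)$ in the cube of the triple.
\end{itemize}
The constraints of $\Gamma(\bX)$ are those of the pieces.
\end{definition}

\begin{figure}
\begin{center}
\begin{tikzpicture}[piece/.style={draw,rounded corners,inner sep=5pt}]
\node[piece,label=left:{$x_1$}] (a1) at (0,1.2) {$\bD^2$};
\node[piece,label=left:{$x_2$}] (a2) at (0,0) {$\bD^2$};
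\node[piece,label=left:{$x_3$}] (a3) at (0,-1.2) {$\bD^2$};
\node[piece] (c) at (3.5,0) {$\bD^3$};
\draw[very thick] (a1) -- node[above] {$\mu_1$} (c);
\draw[very thick] (a2) -- node[above,pos=0.35] {$\mu_2$} (c);
\draw[very thick] (a3) -- node[below] {$\mu_3$} (c);
\draw[->] (4.6,0) -- node[above] {$p_{\bX}$} (5.9,0);
\node[piece] (o) at (7,0) {$\bD^2$};
\node[piece] (d) at (10.5,0) {$\bD^3$};
\draw[very thick] (o) to[bend left=45] node[above] {$\mu_1$} (d);
\draw[very thick] (o) -- node[above] {$\mu_2$} (d);
\draw[very thick] (o) to[bend right=45] node[below] {$\mu_3$} (d);
\end{tikzpicture}
\end{center}
\caption{The structure $\Gamma(\bX)$ for a single triple $(x_1,x_2,x_3)$, and its image $\Gamma(\bL)$. Each thick line is a chain, labelled with the map that attaches it to the cube.}
\label{fig:gadget}
\end{figure}

A homomorphism $g\colon\bX\to\bX'$ induces a homomorphism $\Gamma(g)\colon\Gamma(\bX)\to\Gamma(\bX')$, which maps each piece identically onto the corresponding piece. Let $\bL$ be the ternary structure with one element and one triple. Every $\bX$ has a unique homomorphism to $\bL$, and we write $p_{\bX}\colon\Gamma(\bX)\to\Gamma(\bL)$ for the induced map. Note that $p_{\bX'}\circ\Gamma(g)=p_{\bX}$.

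We apply Lemma~\ref{lem:sparse} once, to $\bY:=\Gamma(\bL)$ and $q:=|D|$, and fix the resulting $N$ and $\Lambda_e$. Let $\Gamma^*(\bX)$ be the lift of $\Gamma(\bX)$ along $p_{\bX}$. Then $\Gamma^*(\bL)$ has girth greater than $m$. Since $p_{\bX'}\circ\Gamma(g)=p_{\bX}$, the map
\[
\Gamma^*(g):=\Gamma(g)\times\id\colon\Gamma^*(\bX)\to\Gamma^*(\bX')
\]
is a homomorphism for every $g\colon\bX\to\bX'$.

\begin{proposition}\label{prop:complete}
If $\bX$ is a finite ternary structure with $\bX\to\bT$, then $\Gamma^*(\bX)\to\bB^\sharp$.
\end{proposition}
\begin{proof}
Fix a homomorphism $g\colon\bX\to\bT$, and define $t\colon\Gamma(\bX)\to\bD$ as follows. On the square of $x$ and on the chains attached to it, an element with $D^2$-coordinate $(a,b)$ is mapped to $a$ if $g(x)=1$, and to $b$ if $g(x)=0$. On the cube of $(x_1,x_2,x_3)$, let $t$ be the $j$-th projection, where $j$ is the unique index with $g(x_j)=1$. The $j$-th entry of $\mu_i(a,b)$ is $a$ if $i=j$ and $b$ otherwise, so $t$ is well defined. It is a homomorphism because it is one on each piece.

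Let $y,y'$ be elements of $\Gamma(\bX)$ with $p_{\bX}(y)=p_{\bX}(y')$ that are joined by a path of length at most $m+1$. We claim that $t(y)=t(y')$. Assign level $0$ to the elements of squares, level $\ell$ to the elements of cubes, and level $j$ to the element $(v,j)$ of a chain. The levels of adjacent elements differ by at most $1$, and $m+1<\ell$. So the path misses level $\ell$ or level $0$.
\begin{itemize}
\item If it misses level $\ell$, then it stays within one square and the chains attached to it. There $t$ depends only on the $D^2$-coordinate, which $p_{\bX}$ preserves below level $\ell$. Hence $t(y)=t(y')$.
\item If it misses level $0$, then it stays within one cube and the positive levels of its three chains. There $p_{\bX}$ is injective, and hence $y=y'$.
\end{itemize}
This proves the claim. The projection $\Gamma^*(\bX)\to\Gamma(\bX)$ does not increase distances. Therefore Lemma~\ref{lem:fold} applies to the homomorphisms $(y,n)\mapsto t(y)$ and $p_{\bX}\times\id$ from $\Gamma^*(\bX)$ to $\bD$ and to $\Gamma^*(\bL)$.
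\end{proof}

\section{The Algebraic Dichotomy}\label{sect:alg}

We distinguish two cases, according to whether the finite core $\bD$ has a trivial subfactor.

\subsection{The tractable case}

\begin{theorem}\label{thm:easy}
If $\bD$ has no trivial subfactor, then $\Csp(\bB)$ is in P.
\end{theorem}
\begin{proof}
For a finite $\tau$-structure $\bA$, the structure $\bA^\sharp$ can be computed in polynomial time. By Theorem~\ref{thm:finite} it thus suffices to show that $\bA\to\bB$ if and only if $\bA^\sharp\to\bD$.

If $\bA\to\bB$, then $\bA^\sharp\to\bB^\sharp\to\bD$. Conversely, let $t\colon\bA^\sharp\to\bD$ be a homomorphism and colour $\bA$ by $t$. Consider a substructure of $\bA$ with elements $a_1,\dots,a_k$, where $k\leq m$, and let $\bF$ be its copy on $[k]$. Then $R_{\bF}(a_1,\dots,a_k)$ holds in $\bA^\sharp$, so~\eqref{eq:realise} gives an $h\colon\bF\to\bB$ with $\tp(h(i))=t(a_i)$ for all $i$. The map $a_i\mapsto h(i)$ is a coloured homomorphism, and $\bA\to\bB$ follows from Lemma~\ref{lem:local}.
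\end{proof}

\subsection{The hard case}

Suppose that $\bD$ has a trivial subfactor, and let $\iota$ be as in Lemma~\ref{lem:index}. Put $W:=D^2\times[N]$. For $x\in X$ and $w=(v,n)\in W$, we write $\langle x,w\rangle$ for the element of $\Gamma^*(\bX)$ given by $n$ and the element $v$ of the square of $x$. Thus $\Gamma^*(g)$ maps $\langle x,w\rangle$ to $\langle g(x),w\rangle$.

Fix a linear order on $D$. For any set $V$ and any map $c\colon V\times[N]\to D$, let $\bar c(v)$ be the most frequent value among $c(v,1),\dots,c(v,N)$, with ties broken by this order. For $c\colon W\to D$, define
\[
\delta(c):=\begin{cases}1&\text{if }\bar c\in\Pol(\bD)\text{ and }\iota(\bar c)=1,\\0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:sound}
Let $\bX$ be a finite ternary structure and let $c\colon\Gamma^*(\bX)\to\bD$ be a homomorphism. Then $x\mapsto\delta\big(w\mapsto c(\langle x,w\rangle)\big)$ is a homomorphism $\bX\to\bT$.
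\end{proposition}
\begin{proof}
We first show that $\bar c$ is a homomorphism $\Gamma(\bX)\to\bD$. Let $e=R(y_1,\dots,y_k)$ be a constraint of $\Gamma(\bX)$. Each set $U_i:=\{n\mid c(y_i,n)=\bar c(y_i)\}$ has at least $N/|D|$ elements, so $\Lambda_{p_{\bX}(e)}$ contains some $(n_1,\dots,n_k)\in U_1\times\dots\times U_k$. Applying $c$ to the corresponding constraint of $\Gamma^*(\bX)$ gives $(\bar c(y_1),\dots,\bar c(y_k))\in R^{\bD}$.

Now let $(x_1,x_2,x_3)$ be a triple of $\bX$. The restriction $f$ of $\bar c$ to its cube is a ternary polymorphism of $\bD$. Fix $i\in[3]$, and define binary polymorphisms $g_0,\dots,g_\ell$ by evaluating $g_j(v):=\bar c(v,j)$ in the $i$-th chain of the triple. Then $g_0$ is the restriction of $\bar c$ to the square of $x_i$, and $g_\ell=f\circ\mu_i$.

For every function $\varepsilon\colon D^2\to\{j,j+1\}$, the map $v\mapsto(v,\varepsilon(v))$ is a homomorphism $\bD^2\to\bC$. Hence every function that agrees at each point with $g_j$ or with $g_{j+1}$ is a polymorphism. The second item of Lemma~\ref{lem:index} now gives $\iota(g_0)=\dots=\iota(g_\ell)$, and by the first item $\iota(g_\ell)=1$ if and only if $\iota(f)=i$. So $x_i$ is mapped to $1$ if and only if $i=\iota(f)$, and this holds for exactly one $i\in[3]$.
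\end{proof}

\begin{theorem}\label{thm:hard}
If $\bD$ has a trivial subfactor, then $\Csp(\bB)$ is NP-complete and there is a uniformly continuous minor-preserving map $\Pol(\bB)\to\Projs$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:complete} and~\ref{prop:sound}, and since $\bB^\sharp\to\bD$, a finite ternary structure $\bX$ maps to $\bT$ if and only if $\Gamma^*(\bX)\to\bB^\sharp$. So $\bX\mapsto\Gamma^*(\bX)^\flat$ reduces 1-in-3-SAT to $\Csp(\bB)$. The reduction runs in polynomial time because $\bD$, $\ell$, $N$, and the sets $\Lambda_e$ are fixed.

By Proposition~\ref{prop:complete} there is a homomorphism $h\colon\Gamma^*(\bT)\to\bB^\sharp$. For an $n$-ary $f\in\Pol(\bB)$, define an operation $\xi(f)$ on $\{0,1\}$ by
\begin{equation}\label{eq:xi}
\xi(f)(u_1,\dots,u_n):=\delta\Big(w\mapsto r\big(f(h(\langle u_1,w\rangle),\dots,h(\langle u_n,w\rangle))\big)\Big).
\end{equation}
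The formula shows directly that $\xi(f^\lambda)=\xi(f)^\lambda$. It also shows that $\xi(f)$ depends only on the restriction of $f$ to the finite image of $h$.

It remains to see that $\xi(f)$ is a projection. Let $\pi_1,\dots,\pi_n\colon\bT^n\to\bT$ be the projections. Since $f$ is a polymorphism of $\bB^\sharp$, the map
\[
c:=r\circ f\big(h\circ\Gamma^*(\pi_1),\dots,h\circ\Gamma^*(\pi_n)\big)
\]
is a homomorphism $\Gamma^*(\bT^n)\to\bD$. For $u=(u_1,\dots,u_n)$, the argument of $\delta$ in~\eqref{eq:xi} is precisely $w\mapsto c(\langle u,w\rangle)$. So $\xi(f)$ is a homomorphism $\bT^n\to\bT$ by Proposition~\ref{prop:sound}, and hence a projection by Lemma~\ref{lem:T}.
\end{proof}

\subsection{Conclusion of the proof}\label{sect:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Theorem~\ref{thm:general} is the combination of Theorems~\ref{thm:easy} and~\ref{thm:hard}. Now let $\bB$ be $\omega$-categorical. If there is a uniformly continuous minor-preserving map $\Pol(\bB)\to\Projs$, then $\Csp(\bB)$ is NP-hard by Theorem~\ref{thm:bop}, and it is in NP because it is described by $\Phi$. If there is no such map, then $\Csp(\bB)$ is in P by Theorem~\ref{thm:general}. The two cases exclude each other, since the map exists in one and not in the other.
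\end{proof}

Sentences that do not describe a CSP are handled by the standard reduction to connected sentences~\cite{FV,BMM}, which we recall.

\begin{corollary}\label{cor:mmsnp}
Every problem described by an MMSNP sentence is in P or NP-complete.
\end{corollary}
\begin{proof}
If $\gamma$ and $\gamma'$ have no common variable, then $\forall\bar x\,\neg(\gamma\wedge\gamma')$ is equivalent to $\forall\bar x\,\neg\gamma\vee\forall\bar x\,\neg\gamma'$. By distributivity, every MMSNP sentence $\Psi$ is therefore equivalent to a disjunction $\Psi_1\vee\dots\vee\Psi_k$ of MMSNP sentences in which no negated conjunction splits in this way. After removing redundant disjuncts, each $\Psi_i$ has a finite model $\bA_i$ that satisfies no other $\Psi_j$.

The finite models of $\Psi_i$ are closed under disjoint unions, and every finite structure with a homomorphism to a model is again a model. So $\Psi_i$ describes the CSP of the disjoint union of its finite models, one from each isomorphism class, and Theorem~\ref{thm:general} applies to it. If all $\Psi_i$ are in P, then so is $\Psi$. Otherwise some $\Psi_i$ is NP-complete, and $\bA\mapsto\bA\uplus\bA_i$ reduces $\Psi_i$ to $\Psi$.
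\end{proof}

\section{Conclusion and Open Problems}

The algebraic dichotomy for MMSNP follows from the finite-domain dichotomy by a gadget reduction. Only one random structure is needed, and it does not depend on the input, so there is nothing to derandomise. The machinery of~\cite{BMM} gives further results that we have not reproved, among them the theorems on precolouring and containment and the description of the tractable case by pseudo-Siggers polymorphisms.

Our argument leaves two questions.
\begin{enumerate}
\item Is there always a uniformly continuous minor-preserving map $\Pol(\bB)\to\Pol(\bD)$? Our chains transmit only information that is unaffected by changing a single value of a polymorphism. This is enough for the projections, but we do not know what happens in general.
\item Is there an analogue of the Folding Lemma for problems in which tuples are coloured instead of elements, such as those studied in~\cite{BFHP}? The proof of Lemma~\ref{lem:forest} depends on the fact that the pieces of a tree meet in single elements.
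\end{enumerate}

\end{document}
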